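\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{deff}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\alg}{{\mathrm{alg}}}

\begin{document}

\title{$\mathbb{Q}$ACFA by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Medvedev's theorem that fields with an action of $(\qq,+)$ have a model companion which is simple but not supersimple, together with her description of its completions, algebraic closure and forking. The proof assumes nothing about ACFA and uses neither the independence theorem nor imaginaries or hyperimaginaries.

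The main step is a count of cosets. A formula can be made true by prescribing one automorphism on one finite field extension, and a proportion at least $1/d$ of the extensions of an automorphism obey such a prescription when the degree is $d$. This shows directly that algebraic independence prevents dividing.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\qq$-field} is a field $K$ with a homomorphism $q\mapsto\sigma_q$ from $(\qq,+)$ to $\Aut(K)$, viewed in the signature $\{+,\cdot,0,1\}\cup\{\sigma_q : q\in\qq\}$. This paper gives a new proof of the following theorem of Medvedev \cite[Theorem 1]{Med}.

\begin{thm}\label{main}
The theory of $\qq$-fields has a model companion $\qq$ACFA, which is also the model companion of the theory of $\qq$-fields with faithful action.
\begin{enumerate}
\item The completions of $\qq$ACFA are obtained by fixing the characteristic.
\item Each completion is quantifier-free stable and simple, and none is supersimple.
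\item In a model, $\acl(X)$ is the field-theoretic algebraic closure of the substructure that $X$ generates.
\item If $A$, $B$ and $C$ are $\acl$-closed, then $A$ and $B$ are forking independent over $C$ exactly when they are algebraically independent over $C$.
\end{enumerate}
\end{thm}

Medvedev deduces this from the model theory of ACFA, the model companion for fields with one automorphism \cite{Mac,CH}, through general transfer theorems for unions of theories. Her transfer of forking uses the supersimplicity of ACFA, elimination of hyperimaginaries in supersimple theories \cite{BPW}, and a result of Adler on reducts \cite{Adl}. The simplicity of ACFA is proved in \cite{CH} by establishing the independence theorem and applying the Kim--Pillay criterion \cite{KP}. The general simplicity theorems of Chatzidakis and Pillay \cite{CP}, Hoffmann \cite{Hof}, and Blossier and Martin-Pizarro \cite{BMP} follow the same route.

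We replace these steps by two direct arguments about dividing. Algebraic dependence causes dividing because a certain determinant is nonzero. The converse follows from a pigeonhole argument, which gives a quantitative statement.

\begin{thm}\label{count}
In a monster model of $\qq$ACFA, let $C\subset A,B$ be algebraically closed $\qq$-subfields, with $A$ and $B$ algebraically independent over $C$. Suppose that $\phi(a,b)$ holds, where $a\in A$ and $b\in B$. Then there is an integer $d\geq 1$ such that, for every $n$ and all realizations $b_1,\dots,b_n$ of $\tp(b/C)$, at least $n/d$ of the formulae $\phi(x,b_i)$ have a common solution.
\end{thm}

The $b_i$ need not be independent or indiscernible, and the proof never examines how the fields that they generate sit relative to one another. This is why no amalgamation of three fields is needed. Simplicity then follows from Hilbert's basis theorem.

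Several ingredients come from earlier work. The axioms are Medvedev's, namely the axioms of ACFA for each $\sigma_q$ with $q>0$. Lemma \ref{induce} is a case of a construction of Hrushovski recorded in \cite[Proposition 2.2]{BK}; see also Yanagawa \cite{Yan}, who obtains model companions for all locally free groups. Lemma \ref{finite} is a form of the familiar partial quantifier elimination for ACFA, and we treat completions and algebraic closure much as in \cite{CH,Med}. The principle that a uniform lower bound on measure prevents dividing goes back to pseudofinite fields \cite{CDM,Hru}. The closest precedent that we know for our count is due to Johnson \cite{Joh}, who studies forking in fields with several orderings and valuations by extending them at random to finite field extensions. Chatzidakis and Ramsey \cite{CR} use Galois groups to construct measures on PAC fields. Our contribution is Theorem \ref{count} and the resulting short route to Theorem \ref{main}. The other theorems of \cite{Med} are neither used nor reproved.

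Section \ref{algebra} states the classical facts that we use and gives three ways of constructing $\qq$-fields. Section \ref{theory} proves Theorems \ref{main} and \ref{count}. The model theory that we assume is in \cite{TZ}, and the field theory is in \cite[Chapter VIII]{Lang}.

\section{Some pure algebra}\label{algebra}

\subsection{Notation and background}

Letters such as $a$ and $x$ may denote finite tuples, and formulae have no parameters other than those displayed. The compositum of fields $A$ and $B$ is $AB$, and $K^\alg$ is the field-theoretic algebraic closure of $K$. The words ``algebraically closed'' always have their field-theoretic meaning.

Varieties are affine. The \emph{locus} of a tuple over a field $E$ is the smallest variety over $E$ containing it. If $V$ is a variety over $E$ and $g$ is a field embedding with domain $E$, then $V^g$ is obtained by applying $g$ to the coefficients of the equations of $V$.

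\begin{fact}[\cite{Lang}]\label{fields}
Let $C$ be an algebraically closed field. The tensor product over $C$ of any family of field extensions of $C$ is a domain; in particular, irreducible varieties over $C$ stay irreducible over larger fields. Two extensions of $C$ inside a common field are algebraically independent over $C$ if and only if they are linearly disjoint over $C$.
\end{fact}

\begin{fact}[see \cite{DS} for irreducibility]\label{definable}
For a system of polynomial equations of given size and degree, the irreducibility of its zero set is a first-order condition on the coefficients, uniformly in all algebraically closed fields. So is the condition that this zero set, or a coordinate projection of it, has a given dimension.
\end{fact}

\begin{fact}[{\cite{Kim}; see \cite[Section 7.2]{TZ}}]\label{simple}
A complete countable theory is simple if and only if every type in finitely many variables over a model does not divide over some countable subset of that model. In a simple theory, forking coincides with dividing, and $X$ is independent from $Y$ over $Z$ if and only if $\acl(X\cup Z)$ is independent from $\acl(Y\cup Z)$ over $\acl(Z)$.
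\end{fact}

Recall that a theory is \emph{supersimple} if every type in finitely many variables does not fork over some finite subset of its domain.

\subsection{Constructing $\qq$-fields}

Let $K_i$ be $\qq$-fields extending an algebraically closed $\qq$-field $C$. By Fact \ref{fields}, their tensor product over $C$ is a domain. Its fraction field, with the diagonal action, is a $\qq$-field, which we call the \emph{free amalgam} of the $K_i$ over $C$. We need two further constructions.

\begin{lem}\label{lift}
The action on a $\qq$-field $K$ extends to $K^\alg$.
\end{lem}

\begin{proof}
Consider the axioms for $\qq$-fields, the diagram of the $\qq$-field $K$, and the diagram of the pure field $K^\alg$. The indices $r$ of the symbols $\sigma_r$ in any finite part of this theory lie in a cyclic group $q\zz$ with $q>0$. That part is satisfied in $K^\alg$ by the powers of any extension of $\sigma_q$. By compactness, some $\qq$-field extension of $K$ contains $K^\alg$, which is then invariant under the action.
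\end{proof}

\begin{lem}\label{induce}
Let $K$ be an algebraically closed $\qq$-field and let $q>0$. Let $F\supset K$ be a field, and let $\tau\in\Aut(F)$ extend $\sigma_q$. Then $F$ is a subfield of a $\qq$-field extension of $K$ in which $\sigma_q$ restricts to $\tau$ on $F$.
\end{lem}

\begin{proof}
Let $R$ be the commutative $K$-algebra generated by symbols $[r,x]$, for $r\in\qq$ and $x\in F$, subject to these relations: each map $x\mapsto[r,x]$ is a unital ring homomorphism,
\[
[r,c]=\sigma_r(c)\ \text{ for } c\in K,\qquad\text{and}\qquad [r+q,x]=[r,\tau(x)].
\]
The first two families of relations present $\bigotimes_{r\in\qq}F_r$, where $F_r$ is the field $F$ made into an extension of $K$ through $\sigma_{-r}$. The third identifies $F_{r+q}$ with $F_r$ along the $K$-isomorphism $\tau$. So $R\cong\bigotimes_{0\leq r<q}F_r$, which is a domain by Fact \ref{fields}.

Extend $\sigma_s$ from $K$ by setting $\sigma_s[r,x]:=[r+s,x]$. This permutes the relations, so it defines an action of $\qq$ on $R$ and on $\Frac(R)$. Identify $x\in F$ with $[0,x]$. Then $\sigma_q[0,x]=[q,x]=[0,\tau(x)]$.
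\end{proof}

\section{The theory $\qq$ACFA}\label{theory}

\subsection{Axioms and completions}

\begin{deff}
Let $\sigma$ be an automorphism of an algebraically closed field $K$. A \emph{$\sigma$-pair} over $K$ consists of irreducible varieties $V$ and $W\subset V\times V^\sigma$ over $K$ such that $W$ projects dominantly to both factors.

The models of $T=\qq$ACFA are the algebraically closed $\qq$-fields $K$ such that, for every $q>0$ and every $\sigma_q$-pair $(V,W)$ over $K$, some $c\in K$ satisfies $(c,\sigma_q(c))\in W$.
\end{deff}

These conditions are first-order by Fact \ref{definable}. The next lemma says that an existential formula is guaranteed by finitely many values of a single automorphism. The embedding $g$ in it need not respect the action anywhere else.

\begin{lem}\label{finite}
Let $E$ be an algebraically closed $\qq$-subfield of a $\qq$-field $K$. Suppose that $K\models\phi(a)$, where $a\in E$ and $\phi$ is existential. Then there are $q>0$ and a finite tuple $e\in E$ with the following property. If $N\models T$ and $g\colon E\to N$ is an embedding of pure fields with
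\[
\sigma_q(g(e))=g(\sigma_q(e)),
\]
then $N\models\phi(g(a))$.
\end{lem}

\begin{proof}
Choose $q>0$ such that all automorphisms in $\phi$ are powers of $\sigma:=\sigma_q$. Name the iterates of the variables under $\sigma^{\pm1}$ by new variables, replace each inequation $f\neq0$ by $\exists w\,(fw=1)$, and remove disjunctions by multiplying equations. This makes $\phi(x)$ equivalent, in all $\qq$-fields, to
\[
\exists y\ P(z,\sigma(z))=0,\qquad z=(x,y),
\]
where $P$ is a finite tuple of polynomials over $\zz$.

Take a solution $c\in K$ of $P(z,\sigma(z))=0$ that begins with $a$. Let $V$ and $W$ be the loci of $c$ and $(c,\sigma(c))$ over $E$. The locus of $\sigma(c)$ is $V^\sigma$, so $(V,W)$ is a $\sigma$-pair over $E$. The equations $P=0$ and $x=a$ hold on $W$. Let $e$ list the coefficients of a finite system of equations for $V$.

If $g$ is as in the statement, then $(V^\sigma)^g=(V^g)^\sigma$, so $(V^g,W^g)$ is a $\sigma$-pair over $N$. Hence $(c',\sigma(c'))\in W^g$ for some $c'\in N$. This $c'$ begins with $g(a)$ and satisfies $P(c',\sigma(c'))=0$.
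\end{proof}

\begin{prop}\label{companion}
$T$ is the model companion of the theory of $\qq$-fields, whether or not the action is required to be faithful.
\end{prop}

\begin{proof}
Lemma \ref{finite}, with $E=N$ and $g=\id$, shows that models of $T$ are existentially closed $\qq$-fields. So $T$ is model complete by Robinson's test.

The theory of $\qq$-fields is inductive, so every $\qq$-field embeds in an existentially closed one, say $K$. We check that $K\models T$. By Lemma \ref{lift}, $K$ is algebraically closed. Let $(V,W)$ be a $\sigma_q$-pair over $K$, and let $(u,v)$ be a generic point of $W$ over $K$. Then $u$ and $v$ are generic in $V$ and $V^{\sigma_q}$, so $\sigma_q$ extends to an isomorphism $K(u)\to K(v)$ sending $u$ to $v$. The field $F:=K(u,v)^\alg$ has the same transcendence degree over $K(u)$ and $K(v)$, so this isomorphism extends to an automorphism of $F$. By Lemma \ref{induce}, the condition $(z,\sigma_q(z))\in W$ has a solution in a $\qq$-field extension of $K$, and hence in $K$.

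Finally, the action on a model of $T$ is faithful, since the axioms give a solution of $\sigma_q(z)=z+1$ for each $q>0$.
\end{proof}

\begin{cor}\label{types}
Let $M,N\models T$, and let $E$ be an algebraically closed $\qq$-subfield of $M$. Every embedding of $\qq$-fields $E\to N$ is a partial elementary map from $M$ to $N$. The completions of $T$ are obtained by fixing the characteristic.
\end{cor}

\begin{proof}
Modulo $T$ every formula is existential, so Lemma \ref{finite} gives the first claim.

If $\alpha$ has degree $m$ over the prime field, then $\sigma_{q/m!}$ permutes its $m$ conjugates, so $\sigma_q(\alpha)=\alpha$. Thus the action on the algebraic closure of the prime field is trivial. Taking this field as $E$ shows that models of the same characteristic are elementarily equivalent. Every characteristic occurs, since any field with the trivial action embeds in a model of $T$.
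\end{proof}

\subsection{Algebraic closure and dividing}

\textbf{From now on, $\UU$ is a monster model of a completion of $T$.} A \emph{closed} set is a small algebraically closed $\qq$-subfield of $\UU$. The smallest closed set containing $X$ is denoted by $\cl(X)$; it is the algebraic closure of the field generated by $\bigcup_q\sigma_q(X)$.

Every small $\qq$-field extension of a closed set $C$ embeds in $\UU$ over $C$. To see this, enlarge it to a small model of $T$, and apply Corollary \ref{types} to $\id_C$ and then saturation.

\begin{prop}\label{acl}
\leavevmode
\begin{enumerate}
\item $\acl(X)=\cl(X)$ for every small $X\subset\UU$.
\item If $C\subset A,B$ are closed, and $A$ and $B$ are algebraically dependent over $C$, then $\tp(A/B)$ divides over $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Given closed sets $C\subset B$, embed the free amalgam of $\omega$ copies of $B$ over $C$ into $\UU$ over $C$. For $b\in B$, write $b^i$ for its $i$th copy. Each $b^i$ realizes $\tp(b/C)$ by Corollary \ref{types}.

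(1) Clearly $C:=\cl(X)$ is contained in $\acl(X)$. For an element $b\notin C$, take $B:=\cl(C\cup\{b\})$. The $b^i$ are pairwise distinct because $b\otimes1\neq1\otimes b$, so $b\notin\acl(C)$.

(2) The fields $A$ and $B$ are not linearly disjoint over $C$. So there is a relation $\sum_{j=1}^n a_jb_j=0$, where $a_1,\dots,a_n\in A$ are not all zero and $b_1,\dots,b_n\in B$ are linearly independent over $C$. Put $b:=(b_1,\dots,b_n)$. The determinant of any $n$ of the vectors $b^i$, computed in the tensor product of the corresponding copies of $B$, is
\[
\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,b_{\pi(1)}\otimes\dots\otimes b_{\pi(n)}.
\]
This is nonzero, since its terms are linearly independent over $C$. So the formulae $x\neq0\wedge\sum_j x_jb^i_j=0$, for $i\in\omega$, are $n$-inconsistent.
\end{proof}

The converse of (2) follows from Theorem \ref{count}, which we now prove.

\begin{proof}[Proof of Theorem \ref{count}]
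By Fact \ref{fields}, $AB$ is the free amalgam of $A$ and $B$ over $C$. We may assume that $\phi$ is existential. Apply Lemma \ref{finite} to $\phi(a,b)$ and the closed set $E:=(AB)^\alg$ to get $q$ and $e$. Put
\[
\sigma:=\sigma_q,\qquad d:=[(AB)(e):AB].
\]

Given $b_1,\dots,b_n$, choose $f_i\in\Aut(\UU/C)$ with $f_i(b)=b_i$, and a small $M\prec\UU$ containing all the fields $B_i:=f_i(B)$. Outside $\UU$, form the free amalgam $K:=\Frac(A\otimes_C M)$, and write $A'$ and $a'$ for the images of $A$ and $a$ in $K$. The map $\id\otimes f_i$ is an embedding of $\qq$-fields $AB\to K$. Extend it to an embedding of pure fields
\[
g_i\colon E\to K^\alg,\qquad\text{so that } g_i(a,b)=(a',b_i).
\]
Let $\Sigma$ be the set of automorphisms of $K^\alg$ that extend $\sigma|_K$, and let
\[
\Sigma_i:=\{\tau\in\Sigma : \tau(g_i(e))=g_i(\sigma(e))\}.
\]

\emph{Each $\Sigma_i$ is nonempty.} Since $A'$ is algebraically independent from $M$ over $C$, the field $g_i(E)=(A'B_i)^\alg$ is algebraically independent from $M$ over $B_i$. As $B_i$ is algebraically closed, $g_i(E)$ and $M$ are linearly disjoint over $B_i$. The automorphisms $g_i\sigma g_i^{-1}$ of $g_i(E)$ and $\sigma$ of $M$ restrict to the same automorphism of $B_i$. So they have a common extension to $g_i(E)M$, and hence to some $\tau_i\in\Aut(K^\alg)$. This $\tau_i$ agrees with $\sigma$ on $A'$ and on $M$, so $\tau_i\in\Sigma_i$.

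\emph{Some $\tau$ lies in at least $n/d$ of the $\Sigma_i$.} Let $G:=\Aut(K^\alg/K)$, and let $G_i\leq G$ be the stabilizer of the tuple $g_i(e)$. Then $\Sigma=\tau_iG$ and $\Sigma_i=\tau_iG_i$, and
\[
[G:G_i]\leq[K(g_i(e)):K]\leq d.
\]
So $H:=\bigcap_i G_i$ has finite index $m$ in $G$. The set $\Sigma$ consists of $m$ left cosets of $H$, and each $\Sigma_i$ contains at least $m/d$ of them. Hence one of these cosets is contained in at least $n/d$ of the $\Sigma_i$. Take $\tau$ in that coset.

Now apply Lemma \ref{induce} to the $\qq$-field $M$, the field $K^\alg$ and $\tau$, and enlarge the result to a model $N$ of $T$. Then $M\prec N$, and $\sigma_q$ acts as $\tau$ on $K^\alg\subset N$. By the choice of $e$, we have $N\models\phi(a',b_i)$ whenever $\tau\in\Sigma_i$. So these formulae $\phi(x,b_i)$ have a common solution in $M$.
\end{proof}

\begin{cor}\label{dividing}
For closed sets $C\subset A,B$, the type $\tp(A/B)$ divides over $C$ if and only if $A$ and $B$ are algebraically dependent over $C$.
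\end{cor}

\begin{proof}
One direction is Proposition \ref{acl}(2). For the other, suppose that $A$ and $B$ are algebraically independent over $C$ and that $\phi(x,b)\in\tp(A/B)$. By Theorem \ref{count} with $n=kd$, no infinite sequence of $C$-conjugates of $\phi(x,b)$ is $k$-inconsistent.
\end{proof}

\subsection{Simplicity and the failure of supersimplicity}

\begin{prop}\label{issimple}
Every completion of $T$ is simple and quantifier-free stable.
\end{prop}

\begin{proof}
Let $a$ be a finite tuple and let $M\prec\UU$ be small. The sequence $(\sigma_q(a))_{q\in\qq}$ has countably many finite subtuples. By Hilbert's basis theorem, their loci over $M$ are all defined over one countable closed set $C\subset M$. Each of these subtuples then has the same transcendence degree over $C$ as over $M$, so $\cl(C\cup\{a\})$ is algebraically independent from $M$ over $C$. By Corollary \ref{dividing}, $\tp(a/M)$ does not divide over $C$. Simplicity follows from Fact \ref{simple}.

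A quantifier-free formula $\phi(x;y)$ is equivalent to
\[
\theta(\sigma_{q_1}(x),\dots,\sigma_{q_m}(x);\ \sigma_{q_1}(y),\dots,\sigma_{q_m}(y))
\]
for some quantifier-free ring formula $\theta$. The order property for $\phi$ would give the order property for $\theta$, contradicting the stability of algebraically closed fields.
\end{proof}

As in \cite{Med}, supersimplicity fails because of a descending chain of fixed fields. The dividing formulae below define additive cosets of the fixed fields of the $\sigma_{2^{-n}}$.

\begin{prop}\label{notsuper}
No completion of $T$ is supersimple.
\end{prop}

\begin{proof}
Let $C:=\cl(\emptyset)$. Let $\qq$ act on the rational function field $F:=C(t_r : r\in\qq)$ by $\sigma_q(t_r)=t_{q+r}$, and embed $F$ in $\UU$ over $C$. Put
\[
b_n:=t_{2^{-n}}-t_0,\qquad B_n:=\cl(b_n).
\]
Since $b_n=\sigma_{2^{-n-1}}(b_{n+1})+b_{n+1}$, we have $B_n\subset B_{n+1}$.

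For $\lambda\in C$, consider the $C$-automorphism of the pure field $F$ that adds $\lambda$ to $t_r$ for $r\in2^{-n}\zz$ and fixes the other $t_r$. It fixes every $\sigma_q(b_n)=t_{q+2^{-n}}-t_q$ and sends $b_{n+1}$ to $b_{n+1}-\lambda$. As $C$ is infinite, $b_{n+1}\notin B_n$.

By Proposition \ref{acl}(1), $b_{n+1}$ therefore has infinitely many conjugates over $B_n$. So the formula $\sigma_{2^{-n-1}}(x)-x=b_{n+1}$, which $t_0$ satisfies, divides over $B_n$. Every finite subset of $B:=\bigcup_nB_n$ lies in some $B_n$, so $\tp(t_0/B)$ divides over every finite subset of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The model companion is given by Proposition \ref{companion}. Part (1) is Corollary \ref{types}, part (2) is Propositions \ref{issimple} and \ref{notsuper}, and part (3) is Proposition \ref{acl}(1).

For (4), the sets $A$, $B$ and $C$ are closed by (3). Replace $A$ and $B$ by $\acl(A\cup C)=(AC)^\alg$ and $\acl(B\cup C)=(BC)^\alg$. This changes neither algebraic independence over $C$ nor, by Fact \ref{simple}, forking independence over $C$. Since forking coincides with dividing, Corollary \ref{dividing} finishes the proof.
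\end{proof}

\begin{thebibliography}{99}

\bibitem{Adl} H. Adler, \emph{Explanation of independence}, Ph.D. thesis, Universit\"at Freiburg, 2005.

\bibitem{BK} \"O. Beyarslan and P. Kowalski, \emph{Model theory of Galois actions of torsion Abelian groups}, arXiv:2003.02329.

\bibitem{BMP} T. Blossier and A. Martin-Pizarro, \emph{Un crit\`ere simple}, Notre Dame J. Formal Logic \textbf{60} (2019), 639--663.

\bibitem{BPW} S. Buechler, A. Pillay and F. Wagner, \emph{Supersimple theories}, J. Amer. Math. Soc. \textbf{14} (2001), 109--124.

\bibitem{CDM} Z. Chatzidakis, L. van den Dries and A. Macintyre, \emph{Definable sets over finite fields}, J. Reine Angew. Math. \textbf{427} (1992), 107--135.

\bibitem{CH} Z. Chatzidakis and E. Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2997--3071.

\bibitem{CP} Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic \textbf{95} (1998), 71--92.

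\bibitem{CR} Z. Chatzidakis and N. Ramsey, \emph{Measures on perfect $e$-free PAC fields}, arXiv:2202.03500.

\bibitem{DS} L. van den Dries and K. Schmidt, \emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. \textbf{76} (1984), 77--91.

\bibitem{Hof} D. M. Hoffmann, \emph{Model theoretic dynamics in Galois fashion}, arXiv:1703.01376.

\bibitem{Hru} E. Hrushovski, \emph{Pseudo-finite fields and related structures}, in: Model theory and applications, Quad. Mat. \textbf{11}, 2002, 151--212.

\bibitem{Joh} W. Johnson, \emph{Forking and dividing in fields with several orderings and valuations}, arXiv:2001.02415.

\bibitem{Kim} B. Kim, \emph{Forking in simple unstable theories}, J. London Math. Soc. \textbf{57} (1998), 257--267.

\bibitem{KP} B. Kim and A. Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic \textbf{88} (1997), 149--164.

\bibitem{Lang} S. Lang, \emph{Algebra}, revised third edition, Graduate Texts in Mathematics 211, Springer, 2002.

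\bibitem{Mac} A. Macintyre, \emph{Generic automorphisms of fields}, Ann. Pure Appl. Logic \textbf{88} (1997), 165--180.

\bibitem{Med} A. Medvedev, \emph{$\mathbb{Q}$ACFA}, arXiv:1508.06007.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{A course in model theory}, Lecture Notes in Logic 40, Cambridge University Press, 2012.

\bibitem{Yan} M. Yanagawa, \emph{A dichotomy for $*$-saturated pseudo-existentially closed $G$-fields}, arXiv:2612.38868.

\end{thebibliography}

\end{document}
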